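\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\var}{\mathrm{var}}

\title{A short proof of the minimax rate for sparse covariance\\
estimation in high-dimensional deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-dimensional normal vector is observed $n$ times with additive noise whose distribution is unknown. Belomestny, Trabs and Tsybakov determined the minimax rate for estimating a sparse covariance matrix in this model. The difficult part of their result is the lower bound. We give a short and elementary proof of it, based on one pair of compound Poisson laws on the real line, a band-limited approximation of the normal density, and Assouad's argument. The bound holds with absolute constants and without the lower restriction on the noise level assumed originally. When the characteristic exponent of the noise grows at most linearly, it extends from matrices with $\mathcal O(p)$ non-zero entries to every level of sparsity.
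\end{abstract}

\section{Introduction}

A large covariance matrix can be estimated from a moderate number of observations if most of its entries vanish. For direct observations this is well understood, see Bickel and Levina \cite{BL} for thresholding and Cai, Zhang and Zhou \cite{CZZ} for minimax methods. The picture changes when the data carry measurement errors of unknown distribution. Suppose that we observe
\[
Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,
\]
where the $X_j$ are i.i.d.\ $\cN(0,\Sigma)$ vectors in $\R^p$, and the $\varepsilon_j$ are i.i.d.\ and independent of the $X_j$. About the characteristic function $\psi$ of the errors we know only that it belongs to
\[
\cH_\beta(T):=\big\{\psi\text{ characteristic function on }\R^p:\
\big|\log|\psi(u)|\big|\le T(1+|u|_\beta^\beta)\text{ for all }u\in\R^p\big\}
\]
for some $\beta\in(0,2)$ and $T>0$. How accurately can $\Sigma$ be recovered?

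In dimension one the rates are logarithmic, as shown in closely related models by Matias \cite{M} and by Butucea and Matias \cite{BM}. The high-dimensional problem was solved by Belomestny, Trabs and Tsybakov \cite{BTT}. If $\Sigma$ has at most $S\asymp p$ non-zero entries, each bounded by $R$, and $\log p$ is at most a power $n^\kappa$ with $\kappa<1$, then the minimax error in the Frobenius norm is of the order $S^{1/2}\rho_n$, where
\begin{equation}\label{eq:rho}
\rho_n:=TR^{1-\beta/2}(\log n)^{-1+\beta/2}.
\end{equation}
Their upper bound is short. Their lower bound \cite[Theorem~6]{BTT} uses a packing of block matrices and perturbed multivariate stable laws. The resulting $\chi^2$-divergences are controlled through a pointwise lower bound for stable densities and weighted $L^2$-estimates for iterated Laplacians of characteristic functions \cite[Section~8 and Appendix~C]{BTT}.

The purpose of this paper is to prove the same lower bound without any of these tools. We use three observations.
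\begin{enumerate}
\item The class $\cH_\beta(T)$ contains all products of univariate characteristic functions with $|\log|\psi(u)||\le T|u|^\beta$. By Assouad's argument, it is therefore enough to find two univariate models at total variation distance at most $1/(2n)$. No likelihood ratio has to be bounded, so no reference density with heavy tails is needed.
\item The positive and negative parts of one fixed function, suitably rescaled, are the L\'evy densities of two error laws that hide a change of the variance at all frequencies $|u|\le U$.
\item If two laws have the same characteristic function on $[-U,U]$, then each convolution with a normal law of variance of order $U^{-2}$ shrinks their distance by a fixed factor. About $\log n$ such convolutions suffice.
\end{enumerate}

The idea of hiding a Gaussian component at low frequencies by a signed perturbation of a L\'evy measure is due to Jacod and Rei\ss\ \cite{JR}, who introduced it for volatility estimation. It also underlies \cite{BTT}, and our second step is a scale-free version of it. Jacod and Rei\ss\ bound the total variation distance by Plancherel's identity, which requires estimates for the characteristic functions and their derivatives at high frequencies. Mariucci and Rei\ss\ \cite{MR} simplified that univariate proof by general inequalities for Gaussian convolutions. Like them, we set aside a part of the Gaussian component for smoothing, but our third step needs no information at all about the high frequencies. The principle behind it is classical in harmonic analysis: compare Bohr's inequality for functions with a spectral gap \cite{Bohr} and the decay of the heat flow on frequency-localized functions \cite[Lemma~2.4]{BCD}. The hypercube argument is that of Assouad \cite{A}, see also \cite[Section~2.7]{T}. Our contribution is the combination of these ideas into a short proof, together with the extensions that it yields.

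\medskip

Section~\ref{sec:est} recalls the estimators of \cite{BTT}. Section~\ref{sec:minimax} states both minimax bounds and includes a proof of the upper one for completeness. Section~\ref{sec:ext} treats less sparse matrices and matrices with known diagonal. The lower bound is proved in Section~\ref{sec:proof}, which does not depend on Sections~\ref{sec:est} and~\ref{sec:ext}. References to \cite{BTT} follow the numbering of the arXiv version.

\medskip

\emph{Notation:} We write $|\cdot|_q$ for the entrywise $\ell_q$-norm of a vector or matrix, $|\cdot|_0$ for the number of non-zero entries, and $\|\cdot\|$ for the Frobenius norm. The canonical basis of $\R^p$ is $e_1,\dots,e_p$, and $\P_{\Sigma,\psi}$ is the law of the sample. For $q\in(0,2)$, the class $\cG_q(S,R)$ consists of the symmetric positive definite $\Sigma\in\R^{p\times p}$ with $|\Sigma|_q^q\le S$ and $|\Sigma|_\infty\le R$. For $q=0$ the first condition is $|\Sigma|_0\le S$. The class $\cG_q^*(S,R)$ is defined in the same way with positive semi-definite matrices. A finite signed measure $\mu$ on $\R$ has Fourier transform $\F\mu(u)=\int e^{iux}\mu(\mathrm dx)$ and total variation norm $\|\mu\|_\var$. Integrable functions are identified with measures, so that $\|f\|_\var=\int|f|$. For probability measures, $\TV(P,Q):=\frac12\|P-Q\|_\var$.

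\section{Spectral estimators and thresholding}\label{sec:est}

The observations have characteristic function $\varphi(u)=e^{-\langle u,\Sigma u\rangle/2}\psi(u)$. Let $\varphi_n(u):=n^{-1}\sum_{j=1}^ne^{i\langle u,Y_j\rangle}$. Given $U>0$, the quadratic form $\langle v,\Sigma v\rangle$ is estimated by
\[
\hat Q(v):=-2U^{-2}\log|\varphi_n(Uv)|,
\]
with $\hat Q(v):=0$ if $\varphi_n(Uv)=0$. Polarization gives the spectral estimator $\hat\Sigma=(\hat\sigma_{i,j})$ of \cite{BTT}:
\[
\hat\sigma_{i,i}:=\hat Q(e_i),\qquad
\hat\sigma_{i,j}:=\hat Q\Big(\frac{e_i+e_j}{\sqrt2}\Big)-\frac{\hat Q(e_i)+\hat Q(e_j)}2\quad(i\ne j).
\]
The factor $2$ in $\hat Q$ is needed for the correct normalization. It is missing in the arXiv version of \cite{BTT}, so our numerical constants differ from those given there.

For $\tau>0$, let $\hat\Sigma_\tau$ be obtained by applying to every entry of $\hat\Sigma$ either the hard thresholding rule $y\mapsto y\mathbf 1_{\{|y|>\tau\}}$ or the soft thresholding rule $y\mapsto\operatorname{sign}(y)(|y|-\tau)_+$.

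\section{Minimax optimality}\label{sec:minimax}

We begin with the upper bound, which corresponds to \cite[Theorem~5]{BTT}. Its proof follows the same lines as the original one.

\begin{thm}\label{thm:upper}
Let $R,T,S>0$, $\beta\in(0,2)$, $q\in[0,2)$ and $\gamma>\sqrt2$. Suppose that $n>64\gamma^2\log(ep)$ and that
\[
U:=\Big(\frac1{4R}\log\frac n{64\gamma^2\log(ep)}\Big)^{1/2}
\quad\text{satisfies}\quad U\ge1,\quad 1\le TU^\beta\le RU^2/3 .
\]
Then, for every $\tau\ge\tau_*:=28\,TU^{\beta-2}$,
\[
\sup_{(\Sigma,\psi)\in\cG_q^*(S,R)\times\cH_\beta(T)}
\P_{\Sigma,\psi}\big(\|\hat\Sigma_\tau-\Sigma\|>3S^{1/2}\tau^{1-q/2}\big)\le4e^{-\gamma^2}p^{2-\gamma^2}.
\]
Moreover, $\tau_*\le C_\gamma TR^{1-\beta/2}\big(\log\frac n{\log(ep)}\big)^{-1+\beta/2}$ with $C_\gamma$ depending only on $\gamma$.
\end{thm}

\begin{proof}
The estimator uses at most $p^2$ directions $v$. Each satisfies $\langle v,\Sigma v\rangle\le2R$ and $\big|\log|\psi(Uv)|\big|\le3TU^\beta\le RU^2$. Hence
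\[
|\varphi(Uv)|\ge e^{-2RU^2}=4t,\qquad\text{where }t:=2\gamma\sqrt{\log(ep)/n}.
\]
Hoeffding's inequality for the real and imaginary parts gives
\[
\P\big(|\varphi_n(Uv)-\varphi(Uv)|\ge t\big)\le4e^{-nt^2/4}=4(ep)^{-\gamma^2}.
\]
Thus, outside an event of probability at most $4e^{-\gamma^2}p^{2-\gamma^2}$, all ratios $|\varphi_n(Uv)/\varphi(Uv)|$ lie in $[3/4,5/4]$. In that case
\[
|\hat Q(v)-\langle v,\Sigma v\rangle|\le2U^{-2}\big(3TU^\beta+\tfrac12\big)\le7TU^{\beta-2},
\]
and so $|\hat\Sigma-\Sigma|_\infty\le\tau/2$. An entry with $|\sigma_{i,j}|\le\tau/2$ is then estimated by zero, and every entry is estimated with error at most $3\tau/2$. Consequently,
\[
\|\hat\Sigma_\tau-\Sigma\|^2\le9\sum_{i,j}\min\{\sigma_{i,j}^2,\tau^2/4\}\le9S\tau^{2-q}.
\]
The bound on $\tau_*$ follows from $\log\frac n{\log(ep)}=4RU^2+\log(64\gamma^2)$ and $RU^2\ge3$.
\end{proof}

Our main result is the lower bound. The class $\cG_0(S,R)$ is empty for $S<p$. To cover this range as well, we put $\cG:=\cG_0(S,R)$ if $S\ge p$ and $\cG:=\cG_0^*(S,R)$ if $S<p$.

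\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that for all $n\ge2$, $p\ge1$, $S\ge1$, $\beta\in(0,2)$ and $R,T>0$,
\[
\inf_{\tilde\Sigma}\sup_{(\Sigma,\psi)\in\cG\times\cH_\beta(T)}
\P_{\Sigma,\psi}\Big(\|\tilde\Sigma-\Sigma\|\ge c\,d^{1/2}(R\wedge\rho_n)\Big)\ge\frac17,
\qquad d:=\lfloor S\rfloor\wedge p.
\]
Here $\rho_n$ is given by \eqref{eq:rho}, and $\tilde\Sigma$ ranges over all estimators, including randomized ones.
\end{thm}

The proof is in Section~\ref{sec:proof}. The theorem contains the lower bound of Belomestny, Trabs and Tsybakov in the following form.

\begin{cor}\label{cor:BTT}
Let $n\ge2$, $\beta\in(0,2)$, $1\le S\le C_2p$ and $T(\log n)^{-1+\beta/2}\le C_3R^{\beta/2}$. Then there is $c_1>0$, depending only on $C_2$ and $C_3$, such that
\[
\inf_{\tilde\Sigma}\sup_{(\Sigma,\psi)\in\cG\times\cH_\beta(T)}
\P_{\Sigma,\psi}\Big(\|\tilde\Sigma-\Sigma\|\ge c_1S^{1/2}R^{1-\beta/2}T(\log n)^{-1+\beta/2}\Big)\ge\frac17 .
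\]
\end{cor}

\begin{proof}
We have $d\ge S/(2\vee C_2)$. The last assumption says that $\rho_n\le C_3R$, so $R\wedge\rho_n\ge\rho_n/(1\vee C_3)$.
\end{proof}

Theorem~6 of \cite{BTT} assumes in addition that $S\ge C_1p$ and $T(\log n)^{c_*}\ge1\vee R^{\beta/2}$ for some $C_1,c_*>0$. Neither condition is needed here, and our constants do not depend on $\beta$. For $q=0$ and $S\asymp p$, the rates in Theorem~\ref{thm:upper} with $\tau\asymp\tau_*$ and in Corollary~\ref{cor:BTT} agree whenever $\log(ep)\le n^\kappa$ for a fixed $\kappa<1$.

The error laws in our proof are symmetric, have independent coordinates, and have finite moments of all orders. The logarithmic rate is therefore caused neither by heavy tails nor by dependence in the noise.

\section{Discussion and extensions}\label{sec:ext}

\subsection{Less sparse matrices}

Repeating coordinates transfers Theorem~\ref{thm:lower} to matrices with many more than $p$ non-zero entries.

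\begin{thm}\label{thm:dense}
Let $n\ge2$, $\beta\in(0,2)$, $R,T>0$, $p\le S\le p^2$ and $s:=\lfloor S/p\rfloor$. With $c$ from Theorem~\ref{thm:lower},
\[
\inf_{\tilde\Sigma}\sup_{(\Sigma,\psi)\in\cG_0(S,R)\times\cH_\beta(T)}
\P_{\Sigma,\psi}\Big(\|\tilde\Sigma-\Sigma\|\ge\frac c4\,S^{1/2}\big(R\wedge s^{-(\beta-1)_+}\rho_n\big)\Big)\ge\frac17 .
\]
\end{thm}

\begin{proof}
Let $d:=\lfloor p/s\rfloor$, and let the columns of $A\in\R^{p\times d}$ be the indicator vectors of $d$ disjoint sets of $s$ coordinates. Then $A^\top A=sI_d$ and $|A^\top u|_\beta^\beta\le s^{(\beta-1)_+}|u|_\beta^\beta$.

Consider a sample $Y_1',\dots,Y_n'$ from the $d$-dimensional model with $\Sigma'\in\cG_0(d,R/2)$ and $\psi'\in\cH_\beta(s^{-(\beta-1)_+}T)$. Note that $\Sigma'$ is diagonal. Put $Y_j:=AY_j'+Z_j$ with independent $Z_j\sim\cN(0,\frac R2I_p)$. This is a sample from the $p$-dimensional model with
\[
\Sigma=A\Sigma'A^\top+\tfrac R2I_p\in\cG_0(S,R),\qquad\psi(u)=\psi'(A^\top u)\in\cH_\beta(T),
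\]
since each row of $\Sigma$ has at most $s$ non-zero entries. Any estimator $\tilde\Sigma$ yields the randomized estimator $\tilde\Sigma':=s^{-2}A^\top(\tilde\Sigma-\frac R2I_p)A$ of $\Sigma'$, and
\[
\|\tilde\Sigma'-\Sigma'\|=s^{-2}\|A^\top(\tilde\Sigma-\Sigma)A\|\le s^{-1}\|\tilde\Sigma-\Sigma\|.
\]
Now apply Theorem~\ref{thm:lower} in dimension $d$. Replacing $R$ by $R/2$ costs at most a factor $2$, and $s^2d\ge sp/2\ge S/4$.
\end{proof}

For $\beta\le1$, the thresholding estimators are thus rate optimal on $\cG_0(S,R)$ for \emph{every} $S\in[p,p^2]$, under the assumptions of Theorem~\ref{thm:upper} (which imply $\rho_n\le R$) and for $\log(ep)\le n^\kappa$. We do not claim matching bounds for $\beta>1$ with $S/p\to\infty$, for $q>0$, or when $\log(n/\log(ep))=o(\log n)$.

\subsection{Known diagonal}

The hypotheses in \cite{BTT} differ off the diagonal, while those in Section~\ref{sec:proof} differ on it. This is only a convenience. For $p\ge2$ and $S\ge2p$, the order of the lower bound is unchanged if the diagonal of $\Sigma$ is known.

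To see this, take $\delta,P_0,P_1$ from Proposition~\ref{prop:pair} below, with $(2n,T/2)$ in place of $(n,T)$. For $k\le\lfloor p/2\rfloor$ let $v_k^\pm:=(e_{2k-1}\pm e_{2k})/\sqrt2$. Given $\vartheta_k\in\{0,1\}$, let the components of $Y_j$ along $v_k^+$ and $v_k^-$ have the laws $P_{\vartheta_k}$ and $P_{1-\vartheta_k}$, all components being independent. If $p$ is odd, let the last coordinate be $\cN(0,R-\delta/2)$ without noise. Then every diagonal entry of $\Sigma$ equals $R-\delta/2$, and $\sigma_{2k-1,2k}=\delta(\frac12-\vartheta_k)$. The noise belongs to $\cH_\beta(T)$ because $|\langle u,v_k^\pm\rangle|^\beta\le|u_{2k-1}|^\beta+|u_{2k}|^\beta$. Changing one $\vartheta_k$ changes $2n$ independent factors, each by at most $1/(4n)$ in total variation. Step~3 below now applies to the entries $\sigma_{2k-1,2k}$.

\section{Proof of the lower bound: Theorem~\ref{thm:lower}}\label{sec:proof}

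\paragraph{Step 1: Constructing the error distributions.}

\begin{lem}\label{lem:noise}
There is an absolute constant $b>0$ such that for all $\delta,U>0$ there are characteristic functions $\psi_0,\psi_1\colon\R\to(0,1]$ with
\begin{align}
\psi_1(u)&=e^{-\delta u^2/2}\psi_0(u)&&\text{for }|u|\le U,\label{eq:match}\\
-\log\psi_l(u)&\le b\,\delta\min\{u^2,U^2\}&&\text{for }u\in\R,\ l=0,1.\label{eq:size}
\end{align}
\end{lem}

\begin{proof}
Fix a smooth, even, compactly supported real function that equals $-t^2/2$ for $|t|\le1$, and let $h$ be its inverse Fourier transform. Then $h$ is a real, even Schwartz function, and
\begin{equation}\label{eq:h}
\int(1-\cos tx)\,h(x)\dd x=\F h(0)-\F h(t)=t^2/2,\qquad|t|\le1.
\end{equation}
Write $h=h_1-h_0$, where $h_1$ and $h_0$ are the positive and negative parts of $h$, and set
\[
\psi_l(u):=\exp\Big(-\delta U^2\int\big(1-\cos(ux/U)\big)h_l(x)\dd x\Big).
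\]
This is the characteristic function of the compound Poisson law with the even, integrable L\'evy density $\delta U^3h_l(Ux)$. Identity \eqref{eq:h} with $t=u/U$ gives \eqref{eq:match}. Since $1-\cos tx\le(2+x^2)\min\{t^2,1\}$, inequality \eqref{eq:size} holds with $b:=\int(2+x^2)|h(x)|\dd x$.
\end{proof}

\paragraph{Step 2: Bounding the total variation distance.}

\begin{lem}\label{lem:smooth}
There is an absolute constant $a\ge1$ with the following property. If $Q_0,Q_1$ are probability measures on $\R$ with $\F Q_0=\F Q_1$ on $[-U,U]$, then for every integer $m\ge1$,
\[
\TV\big(Q_0*\cN(0,ma^2/U^2),\,Q_1*\cN(0,ma^2/U^2)\big)\le e^{-m}.
\]
\end{lem}

\begin{proof}
Let $f$ be the standard normal density, and let $K_a(x):=(1-\cos ax)/(\pi ax^2)$ be the Fej\'er kernel, for which $\F K_a(u)=(1-|u|/a)_+$. As $a\to\infty$, these kernels form an approximate identity in $L^1(\R)$. We can therefore fix $a\ge1$ such that $g:=f*K_a$ satisfies $\|f-g\|_\var\le e^{-1}$.

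After rescaling the real line we may assume that $U=a$. Put $\mu:=Q_0-Q_1$. Since $\F\mu$ vanishes on $[-a,a]$ and $\F g$ vanishes outside this interval, we have $\mu*g=0$. In the binomial expansion of $\mu*(f-g)^{*m}$, only the term $\mu*f^{*m}$ survives. Hence
\[
\|\mu*f^{*m}\|_\var=\|\mu*(f-g)^{*m}\|_\var\le\|\mu\|_\var\,\|f-g\|_\var^m\le2e^{-m}.
\]
As $f^{*m}$ is the density of $\cN(0,m)$, this is the assertion.
\end{proof}

The two lemmas give the required pair of univariate models.

\begin{prop}\label{prop:pair}
There is an absolute constant $c_0>0$ such that for all $n\ge2$, $\beta\in(0,2)$ and $R,T>0$ there are a number $\delta$ with $c_0(R\wedge\rho_n)\le\delta\le R/2$ and characteristic functions $\psi_0,\psi_1\colon\R\to(0,1]$ satisfying:
\begin{enumerate}
\item[(i)] $-\log\psi_l(u)\le T|u|^\beta$ for all $u\in\R$ and $l=0,1$;
\item[(ii)] the laws $P_l$ with $\F P_l(u)=e^{-(R-l\delta)u^2/2}\psi_l(u)$ obey $\TV(P_0,P_1)\le1/(2n)$.
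\end{enumerate}
\end{prop}

\begin{proof}
Choose
\[
m:=\lceil\log(2n)\rceil,\qquad U^2:=\frac{2a^2m}R,\qquad\delta:=\frac R2\wedge\frac{TU^{\beta-2}}b,
\]
and take $\psi_0,\psi_1$ from Lemma~\ref{lem:noise}. Since $m\le4\log n$ and $a\ge1$, we have $TU^{\beta-2}\ge\rho_n/(8a^2)$. This gives the bound on $\delta$ with $c_0:=\frac12\wedge(8a^2b)^{-1}$. Property (i) follows from \eqref{eq:size} and $\min\{u^2,U^2\}\le U^{2-\beta}|u|^\beta$.

For (ii), we use $\delta\le R/2$ to write $P_l=Q_l*\cN(0,R/2)$, where $Q_l$ is the probability measure with $\F Q_l(u)=e^{-(R/2-l\delta)u^2/2}\psi_l(u)$. By \eqref{eq:match}, $\F Q_0=\F Q_1$ on $[-U,U]$. Since $R/2=ma^2/U^2$, Lemma~\ref{lem:smooth} yields $\TV(P_0,P_1)\le e^{-m}\le1/(2n)$.
\end{proof}

\paragraph{Step 3: Passing to dimension $p$.}

Take $\delta,\psi_0,\psi_1$ from Proposition~\ref{prop:pair}. For $\vartheta\in\{0,1\}^d$ define
\[
\Sigma_\vartheta:=\diag(R-\delta\vartheta_1,\dots,R-\delta\vartheta_d,0,\dots,0),\qquad
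\psi_\vartheta(u):=\prod_{k=1}^d\psi_{\vartheta_k}(u_k),\quad u\in\R^p.
\]
Then $\Sigma_\vartheta\in\cG$, because $d\le S$ and no zeros appear on the diagonal when $S\ge p$. Also $\psi_\vartheta\in\cH_\beta(T)$ by (i). Under $\P_\vartheta:=\P_{\Sigma_\vartheta,\psi_\vartheta}$ all coordinates of all observations are independent, and the $k$th coordinate of $Y_j$ has law $P_{\vartheta_k}$ for $k\le d$. The total variation distance is subadditive over product measures, so (ii) gives
\begin{equation}\label{eq:neighbours}
\TV(\P_\vartheta,\P_{\vartheta'})\le n\TV(P_0,P_1)\le\tfrac12
\end{equation}
whenever $\vartheta$ and $\vartheta'$ differ in exactly one coordinate.

Given an estimator $\tilde\Sigma=(\tilde\sigma_{i,j})$, put $\tilde\vartheta_k:=\mathbf 1_{\{\tilde\sigma_{k,k}<R-\delta/2\}}$ and $H:=\#\{k\le d:\tilde\vartheta_k\ne\vartheta_k\}$. Every index counted by $H$ contributes an error of at least $\delta/2$, so
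\[
\|\tilde\Sigma-\Sigma_\vartheta\|^2\ge\delta^2H/4 .
\]
For any test between two laws, randomized or not, the two error probabilities add up to at least one minus the total variation distance. Let $\vartheta$ be uniformly distributed on $\{0,1\}^d$, and let $\P$ and $\E$ refer to the joint law of $\vartheta$ and the estimator. Pairing each vertex with its neighbour in direction $k$ and using \eqref{eq:neighbours}, we get $\P(\tilde\vartheta_k\ne\vartheta_k)\ge1/4$. Since $H\le d$, it follows that
\[
\frac d4\le\E H\le\frac d8+\frac{7d}8\,\P\Big(H\ge\frac d8\Big).
\]
Thus $\P(H\ge d/8)\ge1/7$, and for at least one $\vartheta$,
\[
\P_\vartheta\big(\|\tilde\Sigma-\Sigma_\vartheta\|^2\ge\delta^2d/32\big)\ge\tfrac17 .
\]
As $\delta\ge c_0(R\wedge\rho_n)$, Theorem~\ref{thm:lower} holds with $c:=c_0/6$.\hfill$\square$

\end{document}
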